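\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem{prop}[thm]{\indent\sc Proposition}
\newtheorem{cor}[thm]{\indent\sc Corollary}
\newtheorem*{cla}{\indent\sc Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\indent\sc Definition}
\newtheorem*{rem}{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\qs}{\sim_{\mathrm{QS}}}
\newcommand{\ard}{\dim_{\mathrm{ARC}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{\uppercase{The possible values of the Ahlfors regular conformal dimension of graphs with sub-Gaussian heat kernel estimates}}
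\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 60J10; Secondary 30L10, 31C20.}
\footnotetext{\textit{Key words and phrases}. Ahlfors regular conformal dimension, spectral dimension, walk dimension, sub-Gaussian heat kernel estimates, Laakso-type graph.}}

\begin{abstract}
Sasaya proved that $\ard\le d_s<2$ for a weighted graph whose volume and resistance grow like powers of the graph distance. Here $\ard$ is the Ahlfors regular conformal dimension and $d_s$ is the spectral dimension. We determine all triples $(d_f,d_w,\ard)$ which occur for graphs with volume growth exponent $d_f$ and sub-Gaussian heat kernel estimates with walk dimension $d_w$. If $d_w>2$, the set of possible values of $\ard$ is $[1,d_s)$, $\{2\}$ or $(d_s,d_f)$, according as $d_s<2$, $d_s=2$ or $d_s>2$. In particular, Sasaya's inequality is always strict, and it is the best possible bound for every pair of exponents.
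\end{abstract}

\section{Introduction}
The purpose of this paper is to find exactly what the exponents of the random walk on an infinite graph say about a quasisymmetric invariant of the graph distance. We begin with the definition of this invariant.

\begin{defi}[Quasisymmetry]
For two metrics $d,\delta$ on a set $X$, we write $d\qs\delta$ if some homeomorphism $\eta$ of $[0,\infty)$ satisfies
\[\delta(x,y)/\delta(x,z)\le\eta\bigl(d(x,y)/d(x,z)\bigr)\quad\text{whenever }x\ne z.\]
\end{defi}

\begin{defi}[Ahlfors regular conformal dimension]
A metric $\delta$ on $X$ is \emph{$t$-Ahlfors regular} if some Borel measure $\nu$ satisfies $\nu(\{y\mid\delta(x,y)<r\})\asymp r^t$ for all $x\in X$ and all $r\in(0,\infty)$ with $\inf_{y\ne x}\delta(x,y)\le r\le\diam(X,\delta)$. We denote by $\ard(X,d)$ the infimum of those $t$ for which there is a $t$-Ahlfors regular metric $\delta$ with $d\qs\delta$.
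\end{defi}

Quasisymmetry of metric spaces goes back to Tukia and V\"ais\"al\"a \cite{TV}, and $\ard$ arose in the study of hyperbolic groups \cite{BP,BK}. For compact spaces, Carrasco Piaggio \cite{Car} and Kigami \cite{Kig} identified $\ard$ with the critical exponent of discrete $p$-moduli and $p$-energies. Sasaya \cite{Sas2} extended this theory to infinite graphs, and the above formulation, which allows isolated points, is his.

Let $(V,E,\mu)$ be a weighted graph, which will always be infinite, connected and locally finite. Let $d$ be its graph distance and $B(x,r)=\{y\mid d(x,y)\le r\}$. We put $\mu(x)=\sum_y\mu(x,y)$ and write $p(n,x,y)$ for the transition density of the associated random walk with respect to $\mu$. The \emph{spectral dimension} is $d_s=-2\lim_{n}\log p(2n,x,x)/\log n$, when the limit exists. We write $R_\mu(x,y)$ for the effective resistance, and we consider the condition
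\begin{equation}\label{p0}\tag{$p_0$}
\inf_{(x,y)\in E}\mu(x,y)/\mu(x)>0.
\end{equation}

Kigami \cite{Kig} observed that either $\ard\le d_s<2$ or $\ard\ge d_s\ge2$ holds for the Sierpi\'nski gasket and for generalized Sierpi\'nski carpets. Sasaya \cite{Sas1} studied when this alternative holds for graphs. He constructed a graph for which it fails, and he proved the following positive result.

\begin{thm}[{\cite[Theorem 1.7]{Sas1}}]\label{sasaya}
Assume \eqref{p0}. Suppose that $R_\mu(x,y)\asymp d(x,y)^\alpha$ and $\mu(B(x,r))\asymp r^\beta$ for $x,y\in V$ and $r\ge1$, where $\alpha,\beta>0$ and $\alpha+\beta>2$. Then $\ard(V,d)\le d_s=2\beta/(\alpha+\beta)<2$.
\end{thm}

In \cite{Sas3} he extended this inequality to resistance forms, with a uniform variant of $d_s$ in place of $d_s$. We work with the following class of graphs, which also contains transient ones.

\begin{defi}[Sub-Gaussian heat kernel estimates]
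Let $d_f>0$ and $d_w>1$. A weighted graph satisfies $\HK(d_f,d_w)$ if \eqref{p0} holds, $\mu(B(x,r))\asymp r^{d_f}$ for $x\in V$ and $r\ge1$, and there are $c,C>0$ such that
\begin{align*}
p(n,x,y)&\le Cn^{-d_f/d_w}\exp\bigl(-c\,(d(x,y)^{d_w}/n)^{1/(d_w-1)}\bigr),\\
p(n,x,y)+p(n+1,x,y)&\ge cn^{-d_f/d_w}\exp\bigl(-C(d(x,y)^{d_w}/n)^{1/(d_w-1)}\bigr)
\end{align*}
for all $x,y\in V$ and $n\ge d(x,y)\vee1$.
\end{defi}

For such a graph $d_s=2d_f/d_w$. By \cite{BCK}, the hypothesis of Theorem \ref{sasaya} is $\HK(\beta,\alpha+\beta)$. Barlow \cite{Bar} proved that a pair $(d_f,d_w)$ occurs if and only if $2\le d_w\le d_f+1$; see also Murugan \cite{Mur}. Our main theorem adds the conformal dimension to this classification.

\begin{thm}\label{main}
Let $d_f>0$, $d_w>1$, $Q\in\mathbb R$ and $d_s=2d_f/d_w$. There is a weighted graph satisfying $\HK(d_f,d_w)$ and $\ard(V,d)=Q$ if and only if one of the following holds.
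\begin{enumerate}
\item $d_w=2$ and $Q=d_f\ge1$.
\item $2\vee d_f<d_w\le d_f+1$ and $1\le Q<d_s$.
\item $2<d_w=d_f$ and $Q=2$.
\item $2<d_w<d_f$ and $d_s<Q<d_f$.
\end{enumerate}
In each case the graph can be chosen with $\mu\equiv1$ on $E$.
\end{thm}

Thus Kigami's alternative holds for every graph satisfying $\HK(d_f,d_w)$, and $\ard=d_s$ holds exactly when $d_w=2$ or $d_s=2$. Case 2 gives the final form of Theorem \ref{sasaya}.

\begin{cor}
Under the assumptions of Theorem \ref{sasaya}, $1\le\ard(V,d)<d_s$. Conversely, if $0<\alpha\le1$ and $\alpha+\beta>2$, then every number in $[1,2\beta/(\alpha+\beta))$ equals $\ard(V,d)$ for some graph satisfying those assumptions.
\end{cor}

Two recent papers on continuous spaces are close to parts of Theorem \ref{main}. Chen \cite{Che} proved, for diffusions with sub-Gaussian estimates on Ahlfors regular length spaces, that $\ard=d_f$ if $d_w=2$ and $\ard<d_f$ if $d_w>2$. Case 1 and the bound $Q<d_f$ in case 4 are the graph versions of his theorem, and we give a different proof of them.

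Yang \cite{Yan} considered spaces which carry, for every $p$ in an interval, a $p$-energy satisfying a Poincar\'e inequality and a capacity upper bound with a common exponent $\beta_p$. He proved that $\beta_p/p$ is strictly decreasing unless $\beta_p\equiv p$. Where this applies and $\ard$ is the solution of $\beta_p=d_f$, it gives the strict inequalities between $\ard$ and $d_s$. Theorem \ref{main} makes no assumption for $p\ne2$, and this allows different behavior. In Yang's setting, $\beta_2=d_f+1$ forces $\beta_p=d_f+p-1$ throughout the interval, as on a tree \cite{Yan}. In contrast, we obtain graphs with $d_w=d_f+1$, that is $R_\mu\asymp d$, whose conformal dimension is any prescribed number in $[1,d_s)$. To our knowledge, the strict comparison with $d_s$ under heat kernel estimates alone and the determination of all possible values are new.

The strict inequalities come from a power gain in H\"older's inequality for the energy of an equilibrium potential (Proposition \ref{drop}). Its one-scale step is a quantitative form of the argument of Kajino and Murugan \cite{KM} for the singularity of energy measures. The iteration over scales follows the pattern of dimension estimates for harmonic measure \cite{Bou}. Most of our examples are graphs of Laakso type \cite{Laa,Bar,Mur}, built by edge replacement as in Anttila and Eriksson-Bique \cite{AE}, where the multiplicativity of $p$-conductances is used to compute conformal dimensions. The examples with $2<d_w=d_f+1$ are modelled on hyperbolic fillings \cite{BP}.

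The paper is organized as follows. In Section \ref{secex} we construct the examples and prove their heat kernel estimates. In Section \ref{secosc} we describe $\ard$ as a critical exponent, and in Section \ref{secarc} we compute it for the examples. Section \ref{secgen} proves that no other triples occur. Appendix \ref{app} reduces one statement of Section \ref{secosc} to the compact case.

\subsection*{Notation}
\begin{itemize}
\item $f\lesssim g$ means $f\le Cg$ with $C$ independent of the points, scales and functions involved, and $f\asymp g$ means $f\lesssim g\lesssim f$. The phrase ``boundedly many'' is used in the same sense. We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum.
\item An \emph{$r$-net} is a maximal set of points at mutual distances at least $r$.
\item $f_B$ is the mean of $f$ on a finite set $B$ for the counting measure.
\item $\nabla f(e)=f(y)-f(x)$ for an oriented edge $e=(x,y)$. For a graph $K$, we put $\cE_p(f;K)=\sum_e|\nabla f(e)|^p$, each edge of $K$ being counted once.
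\item $\Gamma_f(x)=\sum_y\mu(x,y)(f(x)-f(y))^2$ and $\Gamma_f(B)=\sum_{x\in B}\Gamma_f(x)$. When no weight is mentioned, $\mu\equiv1$ on $E$.
\item $\cF(x,R)$ is the set of $f:V\to[0,1]$ with $f=1$ on $B(x,R)$ and $f=0$ outside $B(x,2R)$.
\item Condition \eqref{p0} and $\mu(B(x,r))\asymp r^{d_f}$ imply that $\mu\asymp1$ on $E$ and that
\begin{equation}\label{V}\tag{V}
\#B(x,r)\asymp r^{d_f}\quad(x\in V,\ r\ge1).
\end{equation}
We use the usual covering and bounded overlap consequences of \eqref{V} without comment.
\end{itemize}

\section{Construction of examples}\label{secex}
In this section we construct two families of graphs and prove $\HK(d_f,d_w)$ for them. Their conformal dimensions are computed in Section \ref{secarc}. We rely on the following known characterizations.

\begin{thm}\label{char}
Assume \eqref{p0} and $\mu(B(x,r))\asymp r^{d_f}$ for $r\ge1$. Let $d_w\ge2$.
\begin{enumerate}
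\item {\rm(\cite{BB}, together with \cite{GT})} $\HK(d_f,d_w)$ holds if and only if there are $A\ge1$ and $\theta\in(0,1]$ with the following two properties.

{\rm(PI)} For all $x\in V$, $r\ge1$ and $f:V\to\mathbb R$,
\[\sum_{B(x,r)}(f-f_{B(x,r)})^2\lesssim r^{d_w}\Gamma_f(B(x,Ar)).\]

{\rm(CS)} For all $x\in V$ and $R\ge1$ there is $\varphi\in\cF(x,R)$ such that $|\varphi(y)-\varphi(z)|\lesssim(d(y,z)/R)^\theta$ and
\[\sum_{B(y,s)}f^2\,\Gamma_\varphi\lesssim(s/R)^{2\theta}\Bigl(\Gamma_f(B(y,As))+s^{-d_w}\sum_{B(y,As)}f^2\Bigr)\]
for all $y,z\in V$, $1\le s\le R$ and $f:V\to\mathbb R$.
\item {\rm(\cite[Theorem 1.3]{BCK})} If $d_w>d_f$, then $\HK(d_f,d_w)$ holds if and only if $R_\mu(x,y)\asymp d(x,y)^{d_w-d_f}$ for $x,y\in V$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{BB} the balls are enlarged by specific factors. By the standard covering arguments, the choice of these factors does not matter.
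\end{rem}

\subsection{Substitution graphs}
\begin{defi}[Generator]
Take a finite connected graph $H^\circ$, two distinct vertices $o^-,o^+$ of it, and an integer $b\ge1$. The associated \emph{generator} $H$ is obtained by attaching leaves $(-,1),\dots,(-,b)$ to $o^-$ and leaves $(+,1),\dots,(+,b)$ to $o^+$. We orient its edges arbitrarily. Let $N(H)$ be its number of edges, and let $\ell(H)\ge3$ be the distance between $(-,1)$ and $(+,1)$. For $p>1$, let
\[c_p(H)=\min\{\cE_p(h;H)\mid h(-,i)=0\text{ and }h(+,i)=1\text{ for all }i\}.\]
\end{defi}

The minimizer $h_p$ takes values in $[0,1]$. If it equals $0$ or $1$ at a vertex of $H^\circ$, then it has the same value at all neighbors of that vertex. Since $H^\circ$ is connected, it would then be constant, which is impossible. Hence
\begin{equation}\label{kappa}
\max_e|\nabla h_p(e)|<1.
\end{equation}

For a graph $G$ with oriented edges, define $G[H]$ as follows. Each vertex $x$ is replaced by $b$ vertices $(x,1),\dots,(x,b)$. Each edge $e=(x,y)$ is replaced by a copy $H_e$ of $H$, in which $(-,i)$ is identified with $(x,i)$ and $(+,i)$ with $(y,i)$. Note that $(x,i)$ has the same degree as $x$.

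The \emph{$p$-extension} of a function $f$ on $G$ is the function on $G[H]$ which equals $f(x)+\nabla f(e)h_p$ on $H_e$. Its $p$-energy on $H_e$ is $c_p(H)|\nabla f(e)|^p$. Conversely, for $g$ on $G[H]$ let $\bar g(x)=b^{-1}\sum_ig(x,i)$. By Jensen's inequality, replacing the values of $g$ on each group of leaves of $H_e$ by their mean does not increase the energy. Therefore
\begin{equation}\label{jensen}
c_p(H)|\nabla\bar g(e)|^p\le\cE_p(g;H_e).
\end{equation}

Let $H_1,H_2,\dots$ be a sequence taken from a finite set of generators. Let $G_{n,n}$ be a single edge, and put $G_{k-1,n}=G_{k,n}[H_k]$ for $1\le k\le n$. Identifying $G_{n,n}$ with one edge of $G_{n,n+1}=H_{n+1}$, we get inclusions $G_{k,n}\subset G_{k,n+1}$. The graphs $G_k=\bigcup_{n\ge k}G_{k,n}$ are infinite and connected, their degrees are uniformly bounded, and $G_{k-1}=G_k[H_k]$. We call $(V,E)=G_0$ the \emph{substitution graph} of $(H_k)$. Put
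\[N_k=\prod_{j=1}^kN(H_j),\qquad\ell_k=\prod_{j=1}^k\ell(H_j),\qquad c_{p,k}=\prod_{j=1}^kc_p(H_j).\]

An edge $e$ of $G_k$ generates a subgraph $K_e$ of $G_0$, which we call a \emph{$k$-cell}. It is a copy of $G_{0,k}$ and has $N_k$ edges. A vertex $x$ of $G_k$ generates the set $F_x$ of vertices $(x,i_k,\dots,i_1)$ of $G_0$. The $k$-cells partition $E$, and two of them meet exactly in the sets $F_x$ of the common endpoints of their edges. For $f:V\to\mathbb R$, let $f_k(x)$ be the mean of $f$ on $F_x$. Iterating \eqref{jensen}, we obtain
\begin{equation}\label{avg}
c_{p,k}|\nabla f_k(e)|^p\le\cE_p(f;K_e),\qquad c_{p,k}\,\cE_p(f_k;G_k)\le c_{p,j}\,\cE_p(f_j;G_j)\quad(j\le k).
\end{equation}

\begin{lem}\label{cells}
\begin{enumerate}
\item There is $C_0\ge1$ such that each $k$-cell, as a graph, has diameter at most $C_0\ell_k$.
\item If the edges $e,e'$ of $G_k$ are at distance $m$ in $G_k$, then $d(K_e,K_{e'})\ge m\ell_k$.
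\item If $r\asymp\ell_k$, then $B(x,r)$ meets boundedly many $k$-cells, their union is connected, and $\#B(x,r)\asymp N_k$.
\end{enumerate}
\end{lem}
\begin{proof}
1. A path of length $m$ from $x$ to $y$ in $G_j$ lifts to a path of length $m\ell_j$ from $(x,1,\dots,1)$ to $(y,1,\dots,1)$ inside the corresponding cells. Let $\Delta_k$ be the diameter of a $k$-cell. Given two of its vertices, join each one inside a $(k-1)$-subcell to a vertex of the form $(x,1,\dots,1)$, and join these by a lifted path. This gives $\Delta_k\le2\Delta_{k-1}+N(H_k)\ell_{k-1}$. Since $\ell_k\ge3\ell_{k-1}$, the claim follows.

2. Start with the distance in $G_k$ from the endpoints of $e$. Extend it $k$ times as above, using in place of $h_p$ the function $1\wedge(\min_i\operatorname{dist}(\cdot,(-,i))/\ell(H))$. The result is $\ell_k^{-1}$-Lipschitz on $G_0$, vanishes on $K_e$, and is at least $m$ on $K_{e'}$.

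3. The number of cells is bounded by 2 and the degree bound, and their union is connected because balls are connected. The lower volume bound follows from 1.
\end{proof}

We next define cutoff functions. For $R\ge2C_0$, let $k=k(R)$ be the largest integer with $2C_0\ell_k\le R$. Take the function on $G_k$ which is $1$ at the endpoints of all $e$ with $K_e\cap B(x,R)\ne\emptyset$, and $0$ elsewhere. It has boundedly many nonzero values. Let $\varphi^{(p)}_{x,R}$ be its $k$-fold $p$-extension. By Lemma \ref{cells}.1, it belongs to $\cF(x,R)$.

\begin{prop}\label{subHK}
Let $d_w\ge2$, and suppose that
\begin{equation}\label{balance}
N_k\asymp\ell_k^{d_f}\quad\text{and}\quad c_{2,k}\asymp\ell_k^{d_f-d_w}\qquad(k\ge0).
\end{equation}
Then the substitution graph satisfies $\HK(d_f,d_w)$.
\end{prop}
\begin{proof}
Lemma \ref{cells} gives \eqref{V}, so it suffices to check (PI) and (CS). For a $k$-cell $K=K_e$ with $e=(x,y)$, put $[f]_K=f_k(x)$. Let $K'\subset K$ be a $(k-1)$-cell. Then $[f]_{K'}$ is a value of $f_{k-1}$ on the copy of $H_k$ which replaces $e$, and $[f]_K$ is a mean of such values. Hence \eqref{avg} gives
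\[([f]_{K'}-[f]_K)^2\lesssim c_{2,k}^{-1}\,\cE_2(f;K).\]
Let $\nu$ be a measure on $V$ such that every $j$-cell has measure at most $\nu_j$, for $0\le j\le k$. For each vertex $y$ of $K$, choose cells $y\in K^0(y)\subset\dots\subset K^k(y)=K$, where $K^j(y)$ is a $j$-cell. By telescoping,
\[|f(y)-[f]_K|\lesssim\sum_{j=0}^k\bigl(c_{2,j}^{-1}\,\cE_2(f;K^j(y))\bigr)^{1/2}.\]
Since $\sum_{y\in K}\cE_2(f;K^j(y))\nu(y)\le\nu_j\cE_2(f;K)$, Minkowski's inequality yields
\begin{equation}\label{cellPI}
\sum_{y\in K}(f(y)-[f]_K)^2\nu(y)\lesssim\Bigl(\sum_{j=0}^k(\nu_j/c_{2,j})^{1/2}\Bigr)^2\cE_2(f;K).
\end{equation}
For the counting measure, this and \eqref{balance} give
\begin{equation}\label{cellPI2}
\sum_K(f-[f]_K)^2\lesssim\ell_k^{d_w}\cE_2(f;K).
\end{equation}
If two $k$-cells $K,K'$ meet, then $([f]_K-[f]_{K'})^2\lesssim\ell_k^{d_w-d_f}\cE_2(f;K\cup K')$ by \eqref{avg}. Together with Lemma \ref{cells}.3, these two estimates prove (PI).

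For (CS) with $R<2C_0$, take the indicator function of $B(x,R)$. Otherwise let $\varphi=\varphi^{(2)}_{x,R}$ and $k=k(R)$. By \eqref{kappa}, there is $\theta\in(0,1]$ with $\max|\nabla h_2|\le\ell(H)^{-\theta}$ for each of our generators. On a $j$-cell with $j\le k$, the oscillation of $\varphi$ is then at most $(\ell_j/\ell_k)^\theta$, and its energy is at most $(\ell_j/\ell_k)^{2\theta}c_{2,j}$. The first bound and Lemma \ref{cells}.3 give the H\"older estimate. The second shows that, for $\nu=\Gamma_\varphi$, we may take $\nu_j\asymp(\ell_j/R)^{2\theta}c_{2,j}$.

Given $1\le s\le R$, choose $j\le k$ with $\ell_j\asymp s$. For a $j$-cell $K$, \eqref{cellPI} and then \eqref{cellPI2} give
\begin{align*}
\sum_Kf^2\,\Gamma_\varphi&\lesssim(s/R)^{2\theta}\bigl(\cE_2(f;K)+s^{d_f-d_w}[f]_K^2\bigr)\\
&\lesssim(s/R)^{2\theta}\Bigl(\cE_2(f;K)+s^{-d_w}\sum_Kf^2\Bigr).
\end{align*}
Summing over the $j$-cells which meet $B(y,s)$ proves (CS).
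\end{proof}

\begin{prop}\label{choice}
Let $(d_f,d_w,Q)$ satisfy one of the conditions of Theorem \ref{main}, and exclude the case $2<d_w=d_f+1$. Then there is a sequence $(H_k)$, taken from a finite set of generators, which satisfies \eqref{balance} and
\begin{equation}\label{critical}
\begin{cases}
c_{Q,k}\asymp1\text{ for }k\ge0&\text{if }Q>1,\\
c_p(H_k)\le2^{1-p}\text{ for all }k\ge1\text{ and }p>1&\text{if }Q=1.
\end{cases}
\end{equation}
\end{prop}
\begin{proof}
We use the following balancing observation. If a finite subset of $\mathbb R^m$ meets every closed orthant, then some sequence in it has bounded partial sums. Indeed, choose each term in the orthant opposite to the current sum. We apply this to the vectors
\[w(H)=\bigl(\log N(H)-d_f\log\ell(H),\ \log c_2(H)-(d_f-d_w)\log\ell(H),\ \log c_Q(H)\bigr),\]
or to their first one or two coordinates.

Let $P(m,n)$ consist of $m$ internally disjoint paths of length $n$ between two vertices. Its $p$-conductance is $mn^{1-p}$. Recall that $p$-conductances add in parallel, and that their powers with exponent $-1/(p-1)$ add in series.

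\emph{The case $d_w=2$.} Take $H^\circ=P(b,2)$, with $b$ leaves on each side. Then $\ell(H)=4$, $N(H)=4b$ and $c_p(H)=4^{-p}N(H)$. Balancing the first coordinate with $b=\lfloor4^{d_f-1}\rfloor$ and $b=\lceil4^{d_f-1}\rceil$ gives $N_k\asymp\ell_k^{d_f}$ and $c_{p,k}\asymp\ell_k^{d_f-p}$. If $Q=d_f=1$, then $b=1$ and $c_p(H)=4^{1-p}$.

\emph{The case $d_w>2$ and $Q>1$.} For parameters $D>1$, $u,v>0$ and $n\ge2$, let $b=\lceil n^{D-1}\rceil$. Connect $P(\lceil n^u\rceil,\lceil n^v\rceil)$ and $P(1,n)$ in parallel, and let $H^\circ$ be the result connected in series with $P(b,n)$. Suppose that
\begin{equation}\label{open}
u+v<D\quad\text{and}\quad1-p<u-v(p-1)<D-p\quad\text{for }p\in\{2,Q\}.
\end{equation}
Then, as $n\to\infty$,
\[\ell(H)\asymp n,\qquad N(H)\asymp n^D,\qquad c_p(H)\asymp n^{u-v(p-1)}\quad(p\in\{2,Q\}),\]
and therefore
\begin{equation}\label{limit}
w(H)/\log n\to\bigl(D-d_f,\ u-v-(d_f-d_w),\ u-v(Q-1)\bigr).
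\end{equation}

If $Q\ne2$, the right-hand side is an invertible affine function of $(D,u,v)$. It vanishes at
\[D=d_f,\qquad v=\frac{d_f-d_w}{Q-2}>0,\qquad u=v(Q-1)>0.\]
At this point the first condition in \eqref{open} reads $(d_f-d_w)Q/(Q-2)<d_f$. This is equivalent to $Q<d_s$ in case 2 of Theorem \ref{main}, and to $Q>d_s$ in case 4. The other conditions read $2<d_w<d_f+1$ and $1<Q<d_f$. Hence \eqref{open} holds near this point. By moving the parameters slightly and taking $n$ large, we can put $w(H)$ in any of the eight orthants.

If $Q=2$, then $d_f=d_w>2$ and the last two coordinates of $w(H)$ coincide. We use the first two coordinates and argue in the same way near $(D,u,v)=(d_f,1,1)$.

\emph{The case $d_w>2$ and $Q=1$.} Let $b=\lceil n^{D-1}\rceil$, and let $H^\circ$ be $P(b,n)$ in series with $P(1,\lceil n^v\rceil)$. Take $(D,v)$ near $(d_f,d_w-d_f)$, so that $D>1$, $0<v<1$ and $-v<D-2$. Then $\ell(H)\asymp n$, $N(H)\asymp n^D$ and $c_2(H)\asymp n^{-v}$, so we can balance the first two coordinates. Finally, $c_p(H)\le\lceil n^v\rceil^{1-p}\le2^{1-p}$.
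\end{proof}

\subsection{Filling graphs}\label{secfill}
Now let $2<d_w=d_f+1$ and $1\le Q<d_s=2d_f/(d_f+1)$. The last inequality allows us to fix $a$ with
\begin{equation}\label{a}
Q/d_f<a<2-Q.
\end{equation}
Then $a<1$, and we put $\lambda=3^{1/a}>3$. We need two ingredients.

The first is the substitution graph $Y$ given by Proposition \ref{choice} for the triple $(Q,2,Q)$. We write $d_Y$ for its distance. Its balls of radius $r\ge1$ have $\asymp r^Q$ vertices.

The second is a sequence of trees. Consider generators with $b=1$ for which $H^\circ$ consists of the edge $o^-o^+$ and some pendant edges at $o^-$. Then $\ell(H)=3$. Balancing $N(H)=\lfloor3^{d_f}\rfloor$ and $N(H)=\lceil3^{d_f}\rceil$, we get $N_k\asymp3^{kd_f}$. The graphs $T_n=G_{0,n}$ are trees of uniformly bounded degree. Each has two distinguished leaves, its \emph{ends}, joined by a path of length $3^n$, its \emph{spine}. By Lemma \ref{cells}, $\diam T_n\asymp3^n$, $\#T_n\asymp3^{nd_f}$, and the balls of $T_n$ of radius $1\le r\le3^n$ have $\asymp r^{d_f}$ vertices.

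For $n\ge0$, let $Y_n$ be a $\lambda^n$-net of $Y$, so that $Y_0=Y$. We call the pairs $(n,y)$ with $y\in Y_n$ \emph{nodes}. Whenever $d_Y(y,y')\le2\lambda^{n+1}$, we join the nodes $(n,y)$ and $(n+1,y')$ by a copy of $T_n$ having them as ends, called a \emph{wire of level $n$}. The resulting graph $(V,E)$ has bounded degree, and we call it the \emph{filling graph}. For each $v\in V$ choose a wire containing $v$, and let $(n(v),y(v))$ be its lower end.

\begin{lem}\label{fillgeo}
\begin{enumerate}
\item For distinct nodes, $d((n,y),(m,y'))\asymp3^n+3^m+d_Y(y,y')^a$.
\item For $v,v'\in V$, $d(v,v')+3^{n(v)}\asymp3^{n(v)}+3^{n(v')}+d_Y(y(v),y(v'))^a$.
\item If $r<3^{n(v)-1}$, then $B(v,r)$ spans a tree. It meets boundedly many wires, and their levels differ from $n(v)$ by at most $1$.
\item The filling graph satisfies \eqref{V}.
\end{enumerate}
\end{lem}
\begin{proof}
1. A shortest path between nodes is a union of spines. The first and the last have lengths at least $3^{n-1}$ and $3^{m-1}$. The length of each spine is at least a constant times the $d_Y^a$-distance between the points of $Y$ corresponding to its ends. Since $d_Y^a$ is a metric, the lower bound follows.

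For the upper bound, let $k\ge n\vee m$ be minimal with $\lambda^k\ge d_Y(y,y')$. From each of the two nodes, move up to level $k$, always choosing a nearest point of the next net. This changes the $Y$-coordinate by at most $\frac32\lambda^k$. Both resulting nodes are joined by wires to $(k+1,y'')$, where $y''\in Y_{k+1}$ is nearest to $y$. The total length is $\lesssim3^k$.

2. If $n(v')\ge n(v)+2$, every path from $v$ to $v'$ crosses a spine of level $n(v')-1$. Hence $3^{n(v')}\lesssim3^{n(v)}+d(v,v')$ in all cases. Now use 1 and $\diam T_n\lesssim3^n$.

3. The wires which share an end with the wire of $v$ have levels at least $n(v)-1$. Thus the ball does not reach their other ends.

4. For $r\lesssim3^{n(v)}$, the lower bound comes from the wire of $v$. For larger $r$, part 2 shows that the ball contains a whole wire of some level $k$ with $3^k\asymp r$. The upper bound for $r<3^{n(v)-1}$ follows from 3. For the remaining $r$, part 2 and $Q/a<d_f$ give
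\[\#B(v,r)\lesssim\sum_{k:\,3^k\lesssim r}(r/3^k)^{Q/a}3^{kd_f}\lesssim r^{d_f}.\qedhere\]
\end{proof}

For $v\in V$ and $R\ge1$, we define $f_{v,R}:V\to[0,1]$ which equals $1$ on $B(v,R)$ and vanishes outside $B(v,A_0R)$, where $A_0$ is a constant. By rounding up, we may assume that $R$ is an integer. Put $\chi(t)=0\vee((2-t)\wedge1)$.

\emph{Small balls: $20R\le3^{n(v)}$.} Here $B(v,4R)$ is a tree. Let $S$ be the union of the initial segments of length $2R$ of the geodesics from $v$ to the vertices at distance $3R$. Vertices which give different segments are centers of disjoint balls of radius $R$, so there are boundedly many segments. Let $\pi$ be the nearest point projection from $B(v,3R)$ onto $S$. Put $f_{v,R}=\chi(d(v,\pi(\cdot))/R)$ on $B(v,3R)$, and $f_{v,R}=0$ elsewhere. Its gradient is at most $1/R$ in absolute value and vanishes off $S$.

\emph{Large balls: $20R>3^{n(v)}$.} By Lemma \ref{fillgeo}, there is $m$ with $R\le3^m\lesssim R$ such that $\lambda^k+d_Y(y,y(v))\le\lambda^m$ for both ends $(k,y)$ of every wire meeting $B(v,R)$. At the nodes put
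\[f_{v,R}(k,y)=\chi\bigl(\lambda^{-m}(\lambda^k+d_Y(y,y(v)))\bigr).\]
Extend this linearly along the spines, and as a constant on each branch hanging from a spine. The support condition follows from Lemma \ref{fillgeo}.2. Moreover,
\begin{equation}\label{wires}
\begin{minipage}{0.85\linewidth}
$f_{v,R}$ vanishes on all wires of level $k>m$. For $k\le m$, it is nonzero on $\lesssim\lambda^{(m-k)Q}$ wires of level $k$, and $|\nabla f_{v,R}|\lesssim\lambda^{k-m}3^{-k}$ on their spines.
\end{minipage}
\end{equation}

\begin{prop}\label{fillHK}
The filling graph satisfies $\HK(d_f,d_f+1)$.
\end{prop}
\begin{proof}
The $2$-energy of $f_{v,R}$ is $\lesssim1/R$. This is clear for small balls. For large balls, \eqref{wires} and \eqref{a} bound it by a constant times
\[\sum_{k=0}^m\lambda^{(m-k)(Q-2)}3^{-k}=3^{-m}\sum_{k=0}^m\lambda^{(m-k)(Q-2+a)}\lesssim1/R.\]
Taking $R=d(v,v')/(2A_0)$ gives $R_\mu(v,v')\gtrsim d(v,v')$ when $d(v,v')\ge2A_0$. For smaller distances this follows from the degree bound. Since $R_\mu\le d$, Theorem \ref{char}.2 applies.
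\end{proof}

\section{Oscillation energies and the critical exponent}\label{secosc}
In this section $(V,E)$ is any graph satisfying \eqref{V}. We restate the description of $\ard$ as a critical exponent \cite{Car,Kig,Sas2} in a form which involves only functions on $V$.

\begin{defi}[Oscillation energy]
For $f:V\to\mathbb R$, let $\osc(f,z,s)=\max_{B(z,s)}f-\min_{B(z,s)}f$. For $p,s,L\ge1$, put
\[\cO_{p,s}(f)=s^{-d_f}\sum_{z\in V}\osc(f,z,s)^p,\qquad\cC_p(L)=\sup_{x\in V,\ s\ge1}\ \min_{f\in\cF(x,Ls)}\cO_{p,s}(f).\]
\end{defi}

\begin{thm}\label{crit}
We have $1\le\ard(V,d)\le d_f$. For $p>1$,
\[\ard(V,d)<p\iff\lim_{L\to\infty}\cC_p(L)=0\iff\liminf_{L\to\infty}\cC_p(L)=0.\]
\end{thm}

The substantial part is the next statement, which we deduce from Carrasco Piaggio's theorem in Appendix \ref{app}.

\begin{prop}\label{upper}
If $p\ge1$ and $\lim_{L\to\infty}\cC_p(L)=0$, then $\ard(V,d)\le p$.
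\end{prop}

We also need two elementary lemmas.

\begin{lem}\label{basic}
Fix $\Lambda\ge1$. The constants below may depend on $\Lambda$, $p$ and $q$.
\begin{enumerate}
\item If a family $X$ of vertices has at most $\Lambda$ members in each ball of radius $s$, then $\sum_{z\in X}\osc(f,z,\Lambda s)^p\lesssim\cO_{p,s}(f)$. If $X$ is an $s$-net, then $\cO_{p,s}(f)\lesssim\sum_{z\in X}\osc(f,z,2s)^p$.
\item Suppose that for every $x$ there is $f_x:V\to[0,1]$ which equals $1$ on $B(x,R)$, vanishes outside $B(x,\Lambda R)$, and satisfies $\cO_{p,s}(f_x)\le\eps$. Then every $\cF(x,\Lambda R)$ contains a function $f$ with $\cO_{p,s}(f)\lesssim\eps$.
\item If $1\le q\le p$, then $(L^{-d_f}\cC_q(L))^{1/q}\lesssim(L^{-d_f}\cC_p(L))^{1/p}\lesssim1$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $t=1\vee\lfloor s/2\rfloor$. If $d(y,y')\le t$, then $|f(y)-f(y')|\le\osc(f,w,s)$ for all $w\in B(y,s-t)$, and there are $\asymp s^{d_f}$ such $w$. Chaining along geodesics from $z$, we get
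\[\osc(f,z,\Lambda s)^p\lesssim s^{-d_f}\sum_{w\in B(z,(\Lambda+1)s)}\osc(f,w,s)^p.\]
Summing over $X$ gives the first inequality. The second holds because $B(w,s)\subset B(z,2s)$ for $w\in B(z,s)$.

2. Cover $B(x,\Lambda R)$ by boundedly many balls $B(x_i,R)$ centered in it, and take $f=\max_if_{x_i}$.

3. For $f\in\cF(x,Ls)$, the function $\osc(f,\cdot,s)$ is at most $1$ and is supported in $B(x,3Ls)$. Apply H\"older's inequality.
\end{proof}

\begin{lem}\label{pou}
Let $r\ge1$, let $X$ be an $r$-net, and let $\varphi_z\in\cF(z,r)$ for $z\in X$. For $f:V\to[0,1]$ put $\tilde f=\sum_zf(z)\varphi_z/\sum_z\varphi_z$. If $d(y,y')\le2r$, then
\[|\tilde f(y)-\tilde f(y')|\le2\sum_{z\in X}\osc(f,z,8r)\,|\varphi_z(y)-\varphi_z(y')|.\]
If $f\in\cF(x,R)$ with $R\ge4r$, then $\tilde f=1$ on $B(x,R/2)$ and $\tilde f=0$ outside $B(x,3R)$.
\end{lem}
\begin{proof}
Put $\psi_z=\varphi_z/\sum_w\varphi_w$. Since $\sum_w\varphi_w\ge1$, we have $\sum_z|\psi_z(y)-\psi_z(y')|\le2\sum_z|\varphi_z(y)-\varphi_z(y')|$. Also
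\[\tilde f(y)-\tilde f(y')=\sum_z(f(z)-f(y))(\psi_z(y)-\psi_z(y')).\]
Only $z\in B(y,4r)$ contribute to these sums, and for them $B(y,4r)\subset B(z,8r)$. This proves the inequality. The last assertion holds because $\tilde f(y)$ is a weighted mean of values of $f$ on $B(y,2r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By \eqref{V}, $\ard(V,d)\le d_f$. Suppose that $p\ge1$ and $\ard(V,d)<p$. Take $t<p$ and a $t$-Ahlfors regular metric $\delta$ with $d\qs\delta$, with measure $\nu$ and homeomorphism $\eta$. For $r\ge1$ let $\Delta(z,r)=\max_{y\in B(z,r)}\delta(z,y)$. Points outside $B(z,r)$ are at $\delta$-distance at least $\Delta(z,r)/\eta(1)$ from $z$, so $\nu(B(z,r))\asymp\Delta(z,r)^t$.

Let $R=Ls$ and $\Delta=\Delta(x,6R)$. If $y\in B(x,R)$ and $y'\notin B(x,2R)$, then $\Delta\le2\eta(7)\delta(y,y')$. Hence
\[f=0\vee\bigl(1-2\eta(7)\,\delta(\cdot,B(x,R))/\Delta\bigr)\in\cF(x,R).\]
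We have $\osc(f,z,2s)\lesssim\Delta(z,2s)/\Delta$, and this oscillation vanishes unless $z\in B(x,4R)$. For such $z$, comparison with a point at distance $\lceil R\rceil$ from $z$ gives $\Delta(z,2s)\le2\eta(2/L)\Delta$. The sum of $\Delta(z,2s)^t$ over the points of an $s$-net in $B(x,4R)$ is $\lesssim\nu(B(x,6R))\asymp\Delta^t$. Therefore $\cC_p(L)\lesssim\eta(2/L)^{p-t}\to0$.

Lemma \ref{basic}.1, applied to points spaced $\lfloor s\rfloor$ apart on a geodesic ray from $x$, gives $\cC_1(L)\gtrsim1$. By the previous paragraph, $\ard(V,d)\ge1$.

Finally, suppose that $p>1$ and $\liminf_L\cC_p(L)=0$. We use a submultiplicative inequality of the kind familiar from \cite{BoK,Car}:
\begin{equation}\label{submult}
\cC_p(3LL')\le C\,\cC_p(L)\,\cC_p(L')\qquad(L\ge4,\ L'\ge1).
\end{equation}
To prove it, let $r=L's$. Choose $f\in\cF(x,Lr)$ with $\cO_{p,r}(f)\le\cC_p(L)$. For $z$ in an $r$-net, choose $\varphi_z\in\cF(z,r)$ with $\cO_{p,s}(\varphi_z)\le\cC_p(L')$. Boundedly many $\varphi_z$ are nonzero on any ball of radius $s$. Thus Lemmas \ref{pou} and \ref{basic}.1 give
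\[\cO_{p,s}(\tilde f)\lesssim\sum_z\osc(f,z,8r)^p\,\cO_{p,s}(\varphi_z)\lesssim\cC_p(L)\,\cC_p(L'),\]
and \eqref{submult} follows from Lemma \ref{basic}.2.

Choose $L_0\ge4$ with $C\cC_p(L_0)<1$ and iterate \eqref{submult}. This gives $\cC_p(L)\lesssim L^{-\eps}$ for some $\eps>0$. By Lemma \ref{basic}.3, $\cC_q(L)\to0$ for some $q\in(1,p)$. Proposition \ref{upper} now gives $\ard(V,d)\le q<p$.
\end{proof}

\section{Conformal dimension of the examples}\label{secarc}
In this section we apply Theorem \ref{crit} to the graphs of Section \ref{secex}, and we obtain the existence part of Theorem \ref{main}.

\begin{prop}\label{subdim}
A substitution graph satisfying \eqref{balance} and \eqref{critical} has $\ard(V,d)=Q$.
\end{prop}
\begin{proof}
Let $p>1$, $s\ge1$, $L\ge2C_0$ and $R=Ls$. Define $j$ by $\ell_j\le s<\ell_{j+1}$, and let $k=k(R)$. Then $k\ge j$, and $k-j\to\infty$ uniformly in $s$ as $L\to\infty$. Lemmas \ref{cells} and \ref{basic}.1 give
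\[\cO_{p,s}(f)\asymp\sum_{K:\ j\text{-cell}}\bigl(\max_Kf-\min_Kf\bigr)^p.\]
For $f=\varphi^{(p)}_{x,R}$, the right-hand side equals $\cE_p(f_j;G_j)$, which is $\lesssim c_{p,k}/c_{p,j}$.

For any $f\in\cF(x,R)$, the right-hand side is at least $\cE_p(f_j;G_j)$, and by \eqref{avg} this is at least $(c_{p,k}/c_{p,j})\cE_p(f_k;G_k)$. Now $f=1$ on a $k$-cell containing $x$, and $f=0$ on a $k$-cell containing a point at distance $\lceil3R\rceil$ from $x$. By Lemma \ref{cells}.2, the corresponding edges are at bounded distance in $G_k$. Hence $\cE_p(f_k;G_k)\gtrsim1$, and we have shown that
\begin{equation}\label{exact}
\min_{f\in\cF(x,R)}\cO_{p,s}(f)\asymp c_{p,k}/c_{p,j}.
\end{equation}

If $Q=1$, then \eqref{critical} and \eqref{exact} give $\cC_p(L)\to0$ for all $p>1$. If $Q>1$, they give $\cC_Q(L)\asymp1$. In that case $c_p(H)\le(\max|\nabla h_Q|)^{p-Q}c_Q(H)$ for $p>Q$, so $\cC_p(L)\to0$ by \eqref{kappa}. Theorem \ref{crit} completes the proof.
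\end{proof}

\begin{prop}\label{filldim}
The filling graph of Section \ref{secfill} has $\ard(V,d)=Q$.
\end{prop}
\begin{proof}
Let $p>Q$ and $1\le s\le R$. We first show that $\cO_{p,s}(f_{v,R})\to0$ uniformly as $R/s\to\infty$. The $s$-neighborhood of a path of length $l\gtrsim s$ has $\lesssim ls^{d_f-1}$ vertices. For small balls, this gives $\cO_{p,s}(f_{v,R})\lesssim(R/s)^{1-p}$.

For large balls, let $3^j\le s<3^{j+1}$, and consider the vertices $z$ with $\osc(f_{v,R},z,s)\ne0$. They satisfy $d_Y(y(z),y(v))\lesssim\lambda^m$. By \eqref{a}, the number of those with $3^{n(z)}\le20s$ is
\[\lesssim\sum_{k\le j+3}\lambda^{(m-k)Q}3^{kd_f}\lesssim\lambda^{(m-j)Q}s^{d_f}.\]
For such $z$, the ends $(k,y)$ of the wires meeting $B(z,s)$ satisfy $\lambda^k+d_Y(y,y(z))\lesssim\lambda^j$ by Lemma \ref{fillgeo}. Hence the oscillation is $\lesssim\lambda^{j-m}$.

If instead $n(z)=k$ with $3^k>20s$, then $z$ lies within distance $s$ of a spine of level $k-1$, $k$ or $k+1$ on which $f_{v,R}$ is not constant. By \eqref{wires}, we have $k\le m+1$, there are $\lesssim\lambda^{(m-k)Q}3^ks^{d_f-1}$ such $z$, and the oscillation is $\lesssim\lambda^{k-m}3^{-k}s$. Altogether,
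\[\cO_{p,s}(f_{v,R})\lesssim\sum_{k=j}^{m+1}\lambda^{(m-k)(Q-p)}3^{(k-j)(1-p)}.\]
Since $p>Q\ge1$, this tends to $0$ as $m-j\to\infty$. Lemma \ref{basic}.2 and Theorem \ref{crit} give $\ard(V,d)\le Q$.

For the reverse inequality we may assume $Q>1$. Identify $Y$ with the set of nodes of level $0$, on which $d\asymp d_Y^a$. We mark the quantities of Section \ref{secosc} for the graph $Y$ with a superscript. Let $t\ge1$, $s=t^a$, $y\in Y$ and $f\in\cF(y,Ls)$. Then $f|_Y$ equals $1$ within $d_Y$-distance $cL^{1/a}t$ of $y$, and vanishes beyond $d_Y$-distance $CL^{1/a}t$. The points of a $t$-net of $Y$ are at mutual $d$-distances $\gtrsim s$, and $d_Y$-balls of radius $2t$ have $d$-diameter $\lesssim s$. Thus Lemma \ref{basic}.1 gives $\cO^Y_{Q,t}(f|_Y)\lesssim\cO_{Q,s}(f)$. By Lemma \ref{basic}.2, for large $L$,
\[\cC^Y_Q(CL^{1/a})\lesssim\cC_Q(L).\]
The left-hand side is bounded below, by \eqref{exact} for $Y$. Hence $\ard(V,d)\ge Q$.
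\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
If $2<d_w=d_f+1$, use Propositions \ref{fillHK} and \ref{filldim}. In all other cases use Propositions \ref{choice}, \ref{subHK} and \ref{subdim}.
\end{proof}

\section{General graphs with sub-Gaussian estimates}\label{secgen}
In this section $(V,E,\mu)$ is an arbitrary graph satisfying $\HK(d_f,d_w)$. Thus $2\le d_w\le d_f+1$ by \cite[Theorem 1]{Bar}, and (PI) and (CS) hold. The necessity part of Theorem \ref{main} will follow from the next result.

\begin{thm}\label{est}
The following hold for all sufficiently large $L$.
\begin{enumerate}
\item $\cC_2(L)\asymp L^{d_f-d_w}$.
\item If $d_w>2$ and $1<p<2$, then $\cC_p(L)\lesssim L^{d_f-pd_w/2-\eps}$ for some $\eps>0$.
\item If $d_w>2$ and $p>2$, then $\cC_p(L)\gtrsim L^{d_f-pd_w/2+\eps}$ for some $\eps>0$.
\end{enumerate}
\end{thm}

We use the usual nested partitions. Given $s\ge1$ and $M\ge10$, let $s_j=sM^j$, and let $X_j$ be an $s_j$-net for each $j\ge0$. Assign each vertex to a nearest point of $X_0$, and each point of $X_j$ to a nearest point of $X_{j+1}$. Grouping the vertices by their ancestors in $X_j$ gives a partition $\cD_j$ of $V$ which refines $\cD_{j+1}$. We call its members \emph{cubes}. The cube $U\in\cD_j$ with center $z_U\in X_j$ satisfies
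\begin{equation}\label{cubes}
B(z_U,s_j/4)\subset U\subset B(z_U,2s_j).
\end{equation}
The second inclusion follows by summing a geometric series. The first is clear for $j=0$, and for $j\ge1$ it follows from $s_j/4+2s_{j-1}<s_j/2$. The \emph{children} of $U\in\cD_{j+1}$ are the cubes of $\cD_j$ contained in it.

Fix $x\in V$, $s\ge1$ and $L\ge4$, and put $R=Ls$. Let $u$ minimize $\Gamma_u(V)$ among the functions which equal $1$ on $B(x,R/2)$ and vanish outside $B(x,3R)$. Then $0\le u\le1$ and
\begin{equation}\label{cap}
\Gamma_u(V)\asymp R^{d_f-d_w}.
\end{equation}
Indeed, the lower bound follows from (PI) on $B(x,6R)$. For the upper bound, take $f\equiv1$ in (CS), which shows that the cutoff function $\varphi\in\cF(x,R)$ has $\Gamma_\varphi(V)\lesssim R^{d_f-d_w}$. Let $X$ be an $s$-net, and put
\[\rho(z)=\bigl(s^{d_w-d_f}\,\Gamma_u(B(z,3As))\bigr)^{1/2}\qquad(z\in X).\]
By \eqref{cap}, $\sum_X\rho^2\lesssim L^{d_f-d_w}$. H\"older's inequality then gives $\sum_X\rho^q\lesssim L^{d_f-qd_w/2}$ for $q<2$. The main point is that this bound can be improved by a power of $L$.

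\begin{prop}\label{drop}
If $d_w>2$ and $1<q<2$, then there is $\eps>0$, independent of $x$, $s$ and $L$, such that $\sum_{z\in X}\rho(z)^q\lesssim L^{d_f-qd_w/2-\eps}$.
\end{prop}
\begin{proof}
For a cube $U$, let $\sigma(U)=\Gamma_u(U)/\#U$.

\begin{cla}
If $M$ is sufficiently large, depending only on the graph, then every $U\in\cD_{j+1}$ with $s_{j+1}\le R$ and $\sigma(U)>0$ has a child $U'$ with $\sigma(U')/\sigma(U)\notin[1/2,2]$.
\end{cla}

\begin{proof}[Proof of the claim]
The implicit constants in this proof do not depend on $M$, nor on the parameter $\tau$ introduced below. Write $\sigma=\sigma(U)$, $b=s_{j+1}\ge M$ and $r=b/400$.

We first find $z$ such that $B(z,4r)\subset U$ and $u$ is harmonic on $B(z,4r)$. The function $u$ is harmonic at $y$ unless $d(x,y)$ equals $\lfloor R/2\rfloor$ or $\lfloor3R\rfloor+1$. If $d(x,z_U)\le b/8$, take $z=z_U$, so that $B(z,4r)\subset B(x,R/4)$. Otherwise, following a geodesic from $z_U$ to $x$ shows that $d(x,\cdot)$ takes more than $b/8$ values on $B(z_U,b/8)$. At most $b/25+2$ integers lie within $4r$ of one of the two exceptional values. So for large $M$ there is a suitable $z\in B(z_U,b/8)$.

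Suppose that every child satisfies $\sigma/2\le\sigma(U')\le2\sigma$. The children have diameter at most $4s_j$, so
\begin{equation}\label{uniform}
\Gamma_u(B(y,t))\asymp\sigma t^{d_f}\quad\text{whenever }t\ge8s_j\text{ and }B(y,t)\subset U.
\end{equation}
Take $M$ so large that $16As_j\le r$. For $y\in B(z,3r)$, let $m(y)=u_{B(y,8s_j)}$. By (PI) and \eqref{uniform},
\[\sum_{B(y,8s_j)}(u-m(y))^2\lesssim\sigma s_j^{d_f+d_w}.\]
It follows that $(m(y)-m(y'))^2\lesssim\sigma s_j^{d_w}$ for $y,y'\in B(z,3r)$ with $d(y,y')\le s_j$. A geodesic from $z$ to $y$ can be divided into $\lesssim M$ such steps, so $(m(y)-m(z))^2\lesssim\sigma M^2s_j^{d_w}$. Cover $B(z,3r)$ by $\lesssim M^{d_f}$ of the balls $B(y,8s_j)$. For $v=u-m(z)$ we obtain
\begin{equation}\label{flat}
\sum_{B(z,3r)}v^2\lesssim\sigma M^{d_f+2}s_j^{d_f+d_w}\asymp\sigma r^{d_f+d_w}M^{2-d_w}.
\end{equation}

Let $\varphi\in\cF(z,r)$ be given by (CS). On an edge $e=(y,y')$ we have the identity
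\[(\nabla(\varphi v)(e))^2=\nabla v(e)\,\nabla(\varphi^2v)(e)+v(y)v(y')(\nabla\varphi(e))^2.\]
Multiply by $\mu(y,y')$ and sum over all edges. The first term on the right contributes $0$, because $v$ is harmonic on the support of $\varphi$. Hence
\[\Gamma_u(B(z,r/2))\le\Gamma_{\varphi v}(V)\le\sum_{B(z,2r+1)}v^2\,\Gamma_\varphi.\]
Let $0<\tau\le1/(2A)$, and assume that $M$ is so large that $\tau r\ge1$. Cover $B(z,2r+1)$ by the balls of radius $\tau r$ centered at a $\tau r$-net of it. Their $A$-fold enlargements lie in $B(z,3r)$ and have bounded overlap. By \eqref{uniform}, (CS) and \eqref{flat},
\begin{align*}
\sigma r^{d_f}\lesssim\Gamma_u(B(z,r/2))&\lesssim\tau^{2\theta}\Bigl(\Gamma_u(B(z,3r))+(\tau r)^{-d_w}\sum_{B(z,3r)}v^2\Bigr)\\
&\lesssim\sigma r^{d_f}\bigl(\tau^{2\theta}+\tau^{2\theta-d_w}M^{2-d_w}\bigr).
\end{align*}
Since $d_w>2$, this is false if we first take $\tau$ small and then take $M$ large.
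\end{proof}

Fix such an $M$; from now on constants may depend on it. Let $t=q/2$ and
\[S_j=\sum_{U\in\cD_j}\#U\,\sigma(U)^t=\sum_{U\in\cD_j}(\#U)^{1-t}\,\Gamma_u(U)^t.\]
The function $1+t(\xi-1)-\xi^t$ is nonnegative for $\xi\ge0$, and it is bounded below by a positive constant outside $[1/2,2]$. For $U$ as in the claim, the numbers $\sigma(U')/\sigma(U)$ have mean $1$ with respect to the weights $\#U'/\#U$. These weights are $\gtrsim M^{-d_f}$ by \eqref{cubes}. Hence there is a constant $\kappa<1$ with
\[\sum_{U'}\#U'\,\sigma(U')^t\le\kappa\,\#U\,\sigma(U)^t,\]
and this also holds when $\sigma(U)=0$.

Let $J$ be the largest integer with $s_J\le R$. Boundedly many cubes of $\cD_J$ meet the support of $\Gamma_u$, so
\[S_0\le\kappa^JS_J\lesssim L^{-\eps}R^{d_f(1-t)}\Gamma_u(V)^t,\qquad\text{where }\kappa=M^{-\eps}.\]
Each ball $B(z,3As)$ with $z\in X$ meets boundedly many cubes of $\cD_0$, and each cube meets boundedly many of these balls. Using \eqref{cap}, we conclude that
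\[\sum_X\rho^q\lesssim s^{(d_w-d_f)t}\,s^{-d_f(1-t)}S_0\lesssim L^{d_f-td_w-\eps}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
For $g:V\to[0,1]$, put $g^s(y)=g_{B(y,s)}$. By (PI) on $B(z,3s)$,
\begin{equation}\label{smooth}
\osc(g^s,z,2s)^2\lesssim s^{d_w-d_f}\,\Gamma_g(B(z,3As)).
\end{equation}
Hence $\cO_{p,s}(u^s)\lesssim\sum_X\rho^p$. The function $u^s$ equals $1$ on $B(x,R/4)$ and vanishes outside $B(x,4R)$. Lemma \ref{basic}.2 now gives the upper bound in 1, and together with Proposition \ref{drop} it gives 2.

For the lower bounds, let $p\ge2$, $q=p/(p-1)$ and $f\in\cF(x,R)$. Form $\tilde f$ as in Lemma \ref{pou}, using the net $X$ and the functions $\varphi_z\in\cF(z,s)$ given by (CS). Then $\tilde f=u$ on $B(x,R/2)$ and outside $B(x,3R)$. By the minimality of $u$, Lemma \ref{pou} and the Cauchy--Schwarz inequality,
\begin{align*}
\Gamma_u(V)&=\sum_{y,y'}\mu(y,y')(u(y)-u(y'))(\tilde f(y)-\tilde f(y'))\\
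&\le2\sum_{z\in X}\osc(f,z,8s)\,\Gamma_{\varphi_z}(V)^{1/2}\,\Gamma_u(B(z,3s))^{1/2}\\
&\lesssim s^{d_f-d_w}\sum_{z\in X}\osc(f,z,8s)\,\rho(z).
\end{align*}
By \eqref{cap}, H\"older's inequality and Lemma \ref{basic}.1,
\[L^{d_f-d_w}\lesssim\cO_{p,s}(f)^{1/p}\Bigl(\sum_X\rho^q\Bigr)^{1/q}.\]
For $p=2$ this gives the lower bound in 1. For $p>2$ and $d_w>2$, Proposition \ref{drop} gives $\cO_{p,s}(f)^{1/p}\gtrsim L^{d_f/p-d_w/2+\eps/q}$, which proves 3.
\end{proof}

It remains to compare $\ard$ with $d_f$. The next proposition uses only \eqref{V}. It is a discrete relative of the dichotomies in \cite{Che,Yan}.

\begin{prop}\label{average}
If $\liminf_{L\to\infty}L^{p-d_f}\cC_p(L)=0$ for one $p\ge1$, then the same holds for every $p\ge1$.
\end{prop}
\begin{proof}
By Lemma \ref{basic}.3, the property passes from an exponent to all smaller ones. So we assume it for the exponent $1$ and prove it for a given $p\ge2$. Let $M\ge10$ and $\eps=M^{1-d_f}\cC_1(M)$. Let $J\in\mathbb N$, $s\ge1$, $L=4M^J$ and $R=Ls$, and take the partitions $\cD_j$ as above. The constants below do not depend on $M$ or $J$.

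For $0\le j<J$ and $w\in X_{j+1}$, choose $f_{j,w}\in\cF(w,s_{j+1})$ with $\cO_{1,s_j}(f_{j,w})\le\cC_1(M)$. Define
\[g_j=M\sum_{w\in X_{j+1}}\osc(f_{j,w},z_U,4s_j)\quad\text{on each }U\in\cD_j.\]
Boundedly many $w$ contribute on a given cube of $\cD_{j+1}$. Thus $0\le g_j\lesssim M$. By Lemma \ref{basic}.1, the mean of $g_j$ on each cube of $\cD_{j+1}$ is $\lesssim\eps$.

Consider a path $y_0,\dots,y_n$ with $d(y_0,y_n)>3s_{j+1}$. For some $w$ we have $f_{j,w}(y_0)=1$ and $f_{j,w}(y_n)=0$. Cut the path into pieces having between $\lfloor s_j\rfloor$ and $2\lfloor s_j\rfloor$ steps. At every vertex of a piece, $g_j$ is at least $M$ times the oscillation of $f_{j,w}$ on that piece. Hence $\sum_{i=1}^ng_j(y_i)\ge M\lfloor s_j\rfloor\ge s_{j+1}/2$. A path whose endpoints are at distance at least $R$ contains at least $R/(8s_{j+1})$ consecutive subpaths of this kind. So the sum of $g_j$ along it is at least $R/16$, and the same is true for
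\[g=J^{-1}(g_0+\dots+g_{J-1}).\]

Given $x$, let $D(y)$ be the infimum of $\sum_{i=1}^ng(y_i)$ over all paths from $B(x,R)$ to $y$. Then $f=0\vee(1-16D/R)$ belongs to $\cF(x,R)$, and $\osc(f,y,s)\lesssim L^{-1}\max_{B(y,s)}g$. Let $\Omega$ be the union of the cubes of $\cD_J$ which meet $B(x,3R)$, and let $\|\cdot\|_p$ refer to the uniform probability measure on $\Omega$. Since $g$ is constant on the cubes of $\cD_0$, we obtain
\[\cO_{p,s}(f)\lesssim L^{d_f-p}\|g\|_p^p.\]

Let $g_j'$ be $g_j$ minus its conditional expectation given $\cD_{j+1}$. For $i>j$, the function $g_i'$ is constant on the cubes of $\cD_{j+1}$. Thus the $g_j'$ are orthogonal, and $|g_j'|\lesssim M$. Their mean $g'=J^{-1}\sum_jg_j'$ therefore satisfies $\|g'\|_p^p\lesssim M^{p-2}\|g'\|_2^2\lesssim M^p/J$. As $|g-g'|\lesssim\eps$, we get
\[L^{p-d_f}\cC_p(L)\lesssim\eps^p+M^p/J.\]
Choose $M$ so that $\eps$ is small, and then let $J\to\infty$.
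\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, necessity]
Put $Q=\ard(V,d)$. We use Theorem \ref{crit} throughout; in particular, $1\le Q\le d_f$.

Suppose that $d_w=2$. Then $L^{2-d_f}\cC_2(L)\asymp1$ by Theorem \ref{est}.1, so $\liminf_L\cC_{d_f}(L)>0$ by Proposition \ref{average}. Hence $Q=d_f$.

Suppose that $d_w>2\vee d_f$. Since $d_f\ge d_w-1$, we have $1<d_s<2$. Theorem \ref{est}.2 with $p=d_s$ gives $\cC_{d_s}(L)\to0$. Hence $Q<d_s$.

Suppose that $d_w=d_f>2$. Then $\cC_2(L)\asymp1$, so $Q\ge2$. Let $L\ge4$, and let $\varphi\in\cF(x,Ls)$ be given by (CS). Since $\Gamma_\varphi(V)\lesssim1$, \eqref{smooth} gives $\cO_{2,s}(\varphi^s)\lesssim1$. The H\"older estimate for $\varphi$ gives $\osc(\varphi^s,z,s)\lesssim L^{-\theta}$. Thus $\cO_{p,s}(\varphi^s)\lesssim L^{-\theta(p-2)}$ for $p>2$, and $\cC_p(L)\to0$ by Lemma \ref{basic}.2. Hence $Q=2$.

Suppose that $2<d_w<d_f$. Theorem \ref{est}.3 with $p=d_s>2$ gives $\cC_{d_s}(L)\gtrsim L^\eps$. By Lemma \ref{basic}.3, $\cC_p(L)\to\infty$ for some $p>d_s$, so $Q\ge p>d_s$. On the other hand, $L^{2-d_f}\cC_2(L)\asymp L^{2-d_w}\to0$. Proposition \ref{average} gives $\liminf_L\cC_{d_f}(L)=0$, and hence $Q<d_f$.
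\end{proof}

\appendix
\section{Proof of Proposition \ref{upper}}\label{app}
Let $(Z,\rho)$ be a compact metric space. Let $z\in Z$, $0<\eps<r$ and $\Lambda\ge1$, and let $X$ be an $\eps$-net of $Z$. A \emph{crossing chain} is a sequence $w_0,\dots,w_m$ of distinct points of $X$ with $\rho(w_{i-1},w_i)\le\Lambda\eps$ for all $i$, $\rho(z,w_0)\le r$ and $\rho(z,w_m)\ge2r$. The \emph{$p$-modulus} of these chains is the infimum of $\sum_Xg^p$ over all $g\ge0$ whose sum along every crossing chain is at least $1$. We use the following half of Carrasco Piaggio's characterization of $\ard$.

\begin{thm}[\cite{Car}]\label{carrasco}
Let $(Z,\rho)$ be compact, doubling and uniformly perfect. Suppose that, for every fixed $\Lambda$, the $p$-modulus of the crossing chains tends to $0$ as $r/\eps\to\infty$, uniformly in $z$, $r$ and $X$. Then $\ard(Z,\rho)\le p$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{upper}]
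Let $\Sigma$ be the space of binary sequences with its standard ultrametric of diameter $1$. Give $V\times\Sigma$ the maximum of the two metrics. Fix $o\in V$. For $n\ge1$, let $Z_n$ be a copy of $B(o,2^n)\times\Sigma$ with the metric multiplied by $4^{-n}$, so that $2^{-n}\le\diam Z_n\le2^{1-n}$. Let $Z=\{*\}\sqcup\bigsqcup_nZ_n$, and declare each point of $Z_n$ to be at distance $2^{1-n}$ from each point of $\{*\}\cup\bigcup_{m>n}Z_m$. The resulting space $(Z,\rho)$ is compact, doubling and uniformly perfect.

We check the hypothesis of Theorem \ref{carrasco}. Let $r/\eps>4\Lambda$. The endpoints of a crossing chain are at distance at least $r$. Hence the chain visits some $Z_n$ with $2^{1-n}>\Lambda\eps$, and then it is contained in that $Z_n$. This $n$ satisfies $2^{1-n}\ge r\ge\rho(z,Z_n)$, which leaves at most two possibilities for it.

Fix one of them, and put $s=4^n\Lambda\eps$ and $R=4^nr$. If $s<1$, a chain in $Z_n$ stays in one ultrametric fiber and has diameter at most $\Lambda\eps$, so it is not a crossing chain. Let $s\ge1$. The projections to $V$ of the crossing chains in $Z_n$ start in a fixed ball of radius $2R$, have steps at most $s$, and have endpoints at distance at least $R$. Cover that ball by boundedly many balls $B(x_i,R/4)$. Choose $f_i\in\cF(x_i,R/4)$ with $\cO_{p,s}(f_i)\le\cC_p(R/(4s))$. The function $g(x,\omega)=\sum_i\osc(f_i,x,s)$ has sum at least $1$ along each of these chains. By Lemma \ref{basic}.1,
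\[\sum_{X\cap Z_n}g^p\lesssim\cC_p\bigl(r/(4\Lambda\eps)\bigr)\to0.\]
Therefore $\ard(Z,\rho)\le p$.

Let $\rho'$ be any $t$-Ahlfors regular metric on $Z$ with $\rho\qs\rho'$, with measure $\nu'$ and homeomorphism $\eta$. It remains to produce a metric with the same properties on $V$. For each fixed $c>0$, quasisymmetry gives
\begin{equation}\label{qsball}
\nu'(\{w'\mid\rho(z,w')\le c\rho(z,w)\})\asymp\rho'(z,w)^t\qquad(z\ne w).
\end{equation}
Fix $\omega_0\in\Sigma$ and a neighbor $o'$ of $o$. For $x,y\in B(o,2^n)$, use the points of $Z_n$ to define
\[\delta_n(x,y)=a_n\rho'((x,\omega_0),(y,\omega_0)),\qquad\nu_n(\{x\})=a_n^t\nu'(\{x\}\times\Sigma),\]
where $a_n$ is chosen so that $\delta_n(o,o')=1$. The metrics $\delta_n$ are quasisymmetric to $d$ with the same $\eta$. Hence, for fixed $x\ne y$, the numbers $\delta_n(x,y)$ stay in a compact subset of $(0,\infty)$.

In $V\times\Sigma$, the set $B(x,cd(x,y))\times\Sigma$ lies between the closed balls about $(x,\omega_0)$ of radii $cd(x,y)$ and $(c\vee1)d(x,y)$. So \eqref{qsball} gives $\nu_n(B(x,cd(x,y)))\asymp\delta_n(x,y)^t$ for all large $n$, with constants independent of $x$, $y$ and $n$. Along a subsequence, $\delta_n$ and $\nu_n$ converge pointwise to a metric $\delta$ and a measure $\nu$ on $V$. They satisfy $d\qs\delta$ and, for each fixed $c>0$,
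\begin{equation}\label{limitball}
\nu(B(x,cd(x,y)))\asymp\delta(x,y)^t\qquad(x\ne y).
\end{equation}

Finally, let $r\ge\inf_{y\ne x}\delta(x,y)$, and take a geodesic ray $x=y_0,y_1,\dots$. Quasisymmetry gives $\delta(x,y_1)\le\eta(1)r$, $\delta(x,y_{i+1})\le\eta(2)\delta(x,y_i)$ for $i\ge1$, and $\delta(x,y_i)\to\infty$. Thus some $y=y_i$ satisfies $\delta(x,y)\asymp r$. By quasisymmetry again,
\[B(x,C^{-1}d(x,y))\subset\{w\mid\delta(x,w)<r\}\subset B(x,Cd(x,y))\]
for a constant $C$. Now \eqref{limitball} shows that $\delta$ is $t$-Ahlfors regular. Hence $\ard(V,d)\le\ard(Z,\rho)\le p$.
\end{proof}

\end{document}
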